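\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}

\title{Bounds on the growing length scale during aging\\ in random bond ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarsening of the random bond Ising ferromagnet after a quench from infinite temperature to a low temperature $T$ is studied by rigorous methods. In every dimension $d\ge2$, for arbitrarily weak disorder and at every sufficiently late time $t$, we prove that 1) the excess free energy and 2) the density of long domain walls are at least $t^{-KT}$, with $K$ independent of $T$. In two dimensions the same holds for 3) the deviation of the block averaged correlation function from the squared magnetization, and $K$ is inversely proportional to the disorder strength $\epsilon$. Thus the law $z\sim\epsilon/T$, which Rieger, Schehr and Paul inferred from simulations, holds as a lower bound on the dynamical exponent. A logarithmic lower bound on the growing length is also given.
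\end{abstract}

\section{Introduction}

Quenched disorder slows down the ordering of a magnet, and most of what is known about the resulting growth law comes from scaling arguments and simulations. Rieger, Schehr and Paul \cite{rsp} simulated three disordered models in two dimensions and found in each a length growing like $t^{1/z}$, with $z$ diverging like $1/T$. They attributed this to barriers that grow logarithmically with the length. It is natural to ask whether such a slowing down can be derived from the microscopic dynamics, and whether it persists beyond the simulated times. In this paper we answer both questions, in the form of a one-sided bound, for the first of their models, the random bond Ising ferromagnet. We treat the actual quench at a fixed positive temperature, and we include all dimensions $d\ge2$.

\section{The random bond Ising ferromagnet}

The model has the Hamiltonian
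\begin{equation}
H=-\sum_{(ij)}J_{ij}S_iS_j,\qquad S_i=\pm1,
\end{equation}
on a $d$-dimensional periodic lattice of side $L$. As in \cite{rsp}, the nearest neighbor couplings are independent and uniform on $[J_0,J_0+\epsilon]$, with $J_0=1-\epsilon/2$ and $0<\epsilon\le2$. Let $\mu$ be the Gibbs measure at temperature $T=1/\beta$. Initially the spins are independent and unbiased. Each spin is then redrawn at rate one from its conditional Gibbs distribution, so that it flips at rate $1/(1+e^{\beta\Delta H})$. We write $\rho_t$ for the law of $S(t)$ at fixed couplings. The symbols $\P$ and $\E$ include the disorder average.

A bond is \emph{broken} if its two spins differ. We identify a bond with its dual plaquette, and call two plaquettes adjacent if they intersect. A \emph{contour} $\gamma$ is a connected component of the broken bonds. It has $|\gamma|$ bonds, with total coupling $J(\gamma)$.

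We use three quantities that measure the growing length $R(t)$. The first is the excess free energy per site,
\begin{equation}
f(t)=TL^{-d}\,\E\, D(\rho_t\|\mu),
\end{equation}
where $D$ is the relative entropy. The second is the wall density $w(t)$, the probability that a given bond belongs at time $t$ to a contour with $|\gamma|\ge T\ln t$. The threshold removes thermal bubbles. The third is the block average of the correlation function,
\begin{equation}
G(\ell,t)=\ell^{-2d}\sum_{i,j\in\{1,\dots,\ell\}^d}\E\,S_i(t)S_j(t),
\end{equation}
which we compare with $m^2$, where $m$ is the disorder averaged spontaneous magnetization. Both $1/f$ and $1/w$ serve as definitions of $R(t)$. Under dynamical scaling, Porod's law gives $m^2-G(\ell,t)\propto\ell/R(t)$ for $1\ll\ell\ll R(t)$ \cite{bray}.

Without disorder one expects $R\sim t^{1/2}$. With disorder, Huse and Henley \cite{hh} predicted $R\sim(T\ln t)^4$ in $d=2$, while the simulations \cite{rsp,ppr} gave $R\sim t^{1/z}$ with $z=2+\epsilon/T$. Later simulations indicate a crossover from this power law to slower growth \cite{clmpz,pp}.

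The closest rigorous work is that of Wouts \cite{wouts}. Following Huse and Fisher \cite{hf}, he showed that a droplet enclosed by a rare surface of weak bonds is metastable. He deduced power law lower bounds on the equilibrium autocorrelation, and on the relaxation and mixing times with plus boundary conditions. These results concern a system started in equilibrium or in the worst configuration, and do not say whether a quench produces such droplets. Upper bounds on coarsening rates are usually obtained by the method of Kohn and Otto \cite{ko}, which uses a conservation law and controls time averages. To our knowledge no slowing down by disorder has been proved for the quench considered here. Our result holds at each late time.

\medskip\noindent\textbf{Theorem.} \emph{Let $d\ge2$ and $0<\epsilon\le2$. There are $T_0>0$ and $K<\infty$, depending only on $d$ and $\epsilon$, such that for $0<T\le T_0$, all $t\ge t_0(d,\epsilon,T)$ and all $L\ge t^{KT}$,}
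\begin{gather}
t^{-KT}\le f(t)\le C\,(T\ln t)^{-1/(d-1)},\label{main-f}\\
w(t)\ge t^{-KT}.\label{main-w}
\end{gather}
\emph{In $d=2$ one can take $T_0=c\epsilon$ and $K=C/\epsilon$, and moreover}
\begin{equation}
m^2-G(\ell,t)\ge t^{-KT}\qquad\text{for }\ t^{KT}\le\ell\le L.\label{main-G}
\end{equation}

Here and below $c,C,C_0,\dots$ are positive constants that depend only on $d$, and $o(1)$ refers to $t\to\infty$ at fixed $d,\epsilon,T$. In two dimensions the length $R=1/f$ therefore obeys
\begin{equation}
c\,T\ln t\le R(t)\le t^{CT/\epsilon}.\label{R}
\end{equation}
If $R$ is defined through Porod's law instead, then (\ref{main-G}) with $\ell=\lceil t^{KT}\rceil$ gives an upper bound of the same form.

The proof uses the traps of \cite{hf,wouts}. A weak shell of area $b$ has probability $e^{-O(b)}$ and holds a droplet for a time exponential in $b/T$. The difficulty is to put a droplet into it. Finding one in the initial state costs a volume factor, and thermal nucleation in general costs a Boltzmann factor that cancels the gain $1/T$. We show that the quench itself fills the trap, with probability $e^{-O(b)}$ and within a time $e^{O(b)}$, where both constants are independent of $T$. At such early times distant traps are still independent, so they can be filled with opposite signs.

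\section{Local equilibrium after the quench}

We use four standard facts.

(i) All initial states and boundary conditions can be driven by the same noise (Poisson clocks and uniform variables), and this coupling preserves the order of configurations \cite{mart}. For $t_1\ge1$ and $s\le t_1$, the spin $S_i(s)$ agrees with a function of the couplings, initial spins and noise within distance $Ct_1$ of $i$, except with probability $e^{-t_1}$. Indeed, a chain of $n$ successive updates along a path ending at $i$ has probability at most $(2dt_1)^n/n!$.

(ii) At fixed couplings, increasing events are positively correlated under $\rho_s$. This is Harris' theorem that a monotone single spin dynamics preserves positive correlations \cite{harris}. For Gibbs measures the same property is the FKG inequality.

(iii) Let $T\le1$. In a box with sides at most $n$, with any boundary condition and any couplings in $[0,2]$, the mixing time and the logarithmic Sobolev constant are at most
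\begin{equation}
\tau(n)=\exp(C_0n^{d-1}/T).
\end{equation}
For the inverse gap this is the canonical path bound \cite{mart}. The other two quantities exceed the inverse gap by a factor of at most $Cn^d/T$ \cite{dsc}.

(iv) Under $\mu$, or under a Gibbs measure with some spins frozen to $+1$, a set $F$ of bonds is entirely broken with probability at most $e^{-2\beta J(F)}$. The reason is that reversing the signs of the couplings on $F$ cannot increase the partition function, as the high temperature expansion shows. Expanding the product over the contours present, we obtain for every $\varphi\ge0$
\begin{equation}
\ln\Big\langle\exp\sum_{\gamma\ \rm present}\varphi(\gamma)\Big\rangle
\le\sum_\gamma\ln\Big[1+\big(e^{\varphi(\gamma)}-1\big)e^{-2\beta J(\gamma)}\Big].\label{peierls}
\end{equation}
The sum on the right runs over all possible contours. At most $C^n$ contours of size $n$ contain a given bond. The averaged weight of a bond, $u=\E e^{-2\beta J}$, satisfies
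\begin{equation}
u\le e^{-1/T}\ \text{ for }\epsilon\le1,\qquad u\le T\ \text{ for all }\epsilon.\label{u}
\end{equation}

For a box $B$, let $\rho_s^B$ be the law obtained from $\rho_s$ by redrawing the spins in $B$ from their conditional Gibbs distribution. The next lemma is the entropy production argument of \cite{hs,gpv}.

\medskip\noindent\textbf{Lemma 1.} \emph{For every $t_1>0$ there is a nonrandom time $s\le t_1$ such that every box $B$ with sides at most $n$ satisfies}
\begin{equation}
\E\,D(\rho_s\|\rho_s^B)\le d\beta\,|B|\,\tau(n)/t_1.\label{loc}
\end{equation}

\noindent\emph{Proof.} Put $g_s=\rho_s/\mu$ and $I_i(s)=\mu({\rm Var}_i\sqrt{g_s})$, where ${\rm Var}_i$ is the variance over $S_i$ given the other spins. Then $\frac{d}{ds}D(\rho_s\|\mu)\le-4\sum_iI_i(s)$ and $D(\rho_0\|\mu)\le2d\beta L^d$. By translation invariance $\E I_i(s)$ does not depend on $i$, so it is at most $d\beta/t_1$ for some $s\le t_1$. The logarithmic Sobolev inequality in $B$ reads $D(\rho_s\|\rho_s^B)\le\tau(n)\sum_{i\in B}I_i(s)$. \hfill$\square$

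\medskip
This already gives the upper bound in (\ref{main-f}). Divide the lattice into boxes with sides between $n/2$ and $n$. Deleting the bonds between the boxes changes the logarithm of $\mu$ by at most $C\beta L^d/n$, and that of the conditional measure in one box by at most $C\beta n^{d-1}$. Tensorization of the entropy for the resulting product measure gives
\[
D(\rho_s\|\mu)\le\sum_BD(\rho_s\|\rho_s^B)+C\beta L^d/n .
\]
Since $f$ is nonincreasing, Lemma 1 with $t_1=t$ yields $f(t)\le d\tau(n)/t+C/n$. We take the largest $n$ with $\tau(n)\le\sqrt t$.

\section{A droplet in a shell of weak bonds}

Let $Q$ be a cube of side $r$, put $b=r^{d-1}$, and let $\partial$ be the set of the $2db$ bonds that leave $Q$. We fix a sufficiently small $c_*=c_*(d)$. For $0<a\le c_*$ we set
\begin{equation}
\eta=a\epsilon,\qquad \delta_0=\tfrac12\,(\eta/4d)^{d(d-2)/(d-1)},\qquad\delta=c_*\delta_0,\qquad\lambda=\eta/T,
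\end{equation}
and we choose $a$ so small that
\begin{equation}
a^d\le c_*\delta.\label{a}
\end{equation}
This is possible because $d(d-2)/(d-1)<d$. None of $a,\eta,\delta$ depends on $T$. In $d=2$ we have $\delta_0=1/2$, so $a$ and $\delta$ are absolute constants. The \emph{trap} is the event
\begin{equation}
\cT=\{J_e\le J_0+\eta\ \text{ for all }e\in\partial\},\qquad \P(\cT)=a^{2db}.
\end{equation}

Let $\mu_Q^\pm$ be the Gibbs measures in $Q$ with plus and minus boundary conditions. The contours of a configuration in $Q$ will always be drawn as if the spins outside were $+1$, whichever measure is used. Comparing the two Hamiltonians gives
\begin{equation}
\mu_Q^-=\frac{W\mu_Q^+}{\mu_Q^+(W)},\qquad W=\prod_{\gamma\ \rm present} e^{4\beta J(\gamma\cap\partial)}.\label{W}
\end{equation}
Each contour is the boundary of a set $V(\gamma)\subset Q$, consisting of the sites from which a path to the outside crosses $\gamma$ an odd number of times. In particular $|\gamma|\ge2d$. Every minus spin lies in some $V(\gamma)$. By the isoperimetric inequality, the number of minus spins is therefore at most
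\begin{equation}
Y=\sum_{\gamma\ \rm present}|\gamma|^{d/(d-1)}.
\end{equation}

We say that $Q$ holds a \emph{plus droplet} if $Y<\delta r^d$. A spin flip changes $2d$ bonds and affects at most $2^d$ contours, so the new value of $Y$ is at most $C(Y+1)$. Hence for large $r$ a droplet can disappear only by passing through
\begin{equation}
\cB=\{\delta r^d\le Y\le\delta_0r^d\}.
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Let $T\le\eta$ and let $r$ be large. Given $\cT$, with probability at least $9/10$,}
\begin{equation}
\mu_Q^+(W1_{\cB})\le e^{-\delta\lambda b/2}.\label{barrier}
\end{equation}

\noindent\emph{Proof.} Call $\gamma$ admissible if $|\gamma|^{d/(d-1)}\le\delta_0r^d$. On $\cB$ all contours are admissible. We first show that an admissible contour satisfies
\begin{equation}
|\gamma\cap\partial|\le|\gamma\setminus\partial|+\eta|\gamma|/2,\qquad\text{and hence}\qquad|\gamma|\le4|\gamma\setminus\partial|.\label{geo}
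\end{equation}
A lattice line crosses $\gamma$ an even number of times, and at most twice in $\partial$. So it has at least as many crossings in $\gamma\setminus\partial$ as in $\gamma\cap\partial$, unless all its sites in $Q$ belong to $V(\gamma)$. Let $k_j$ be the number of these exceptional lines in direction $j$. Then
\[
|\gamma\cap\partial|\le|\gamma\setminus\partial|+2\sum_jk_j .
\]
If $k_j\ge1$, each of the $r$ slices perpendicular to direction $j$ contains at least $k_j$ sites of $V(\gamma)$. Isoperimetry in the slices gives $|\gamma|\ge r\,k_j^{(d-2)/(d-1)}$. For $d=2$ this contradicts admissibility, so $k_j=0$. For $d\ge3$ it gives $k_j\le|\gamma|\,(|\gamma|/b)^{1/(d-2)}\le\eta|\gamma|/4d$. This proves (\ref{geo}).

Now apply (\ref{peierls}) to $\mu_Q^+$ with
\[
\varphi(\gamma)=\lambda|\gamma|^{d/(d-1)}/r+4\beta J(\gamma\cap\partial)
\]
for admissible $\gamma$, and $\varphi=0$ otherwise. If $\Sigma\ge0$ denotes the right side of (\ref{peierls}), then
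\begin{equation}
\mu_Q^+(W1_{\cB})\le e^{-\delta\lambda b+\Sigma}.\label{Sig}
\end{equation}
For admissible $\gamma$ the first term of $\varphi$ is at most $\lambda|\gamma|$. On $\cT$, inequality (\ref{geo}) and $J_0\le1$ give
\[
x(\gamma):=e^{\varphi(\gamma)-2\beta J(\gamma)}\le\exp\Big[4\lambda|\gamma|-2\beta\sum_{e\in\gamma\setminus\partial}(J_e-J_0)\Big].
\]
We take a fractional moment. Since $\lambda\ge1$, we have $\ln(1+x)\le\lambda x^{1/\lambda}$. The couplings outside $\partial$ are independent of $\cT$, and $\E e^{-2(J-J_0)/\eta}\le a$. Therefore
\begin{equation}
\E\big[\ln(1+x(\gamma))\,\big|\,\cT\big]\le\lambda\,(e^{16}a)^{|\gamma\setminus\partial|}.\label{frac}
\end{equation}

We split $\E[\Sigma|\cT]$ into three parts.
\begin{itemize}
\item Contours that meet $\partial$. By (\ref{geo}), $V(\gamma)$ is a proper subset of $Q$. At least $d$ bonds are needed to disconnect a cube, so $|\gamma\setminus\partial|\ge d$. By (\ref{geo}) and (\ref{frac}) the contribution is at most $2db\,\lambda\sum_{n\ge d}(Ca)^n\le Ca^d\lambda b$.
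\item Other contours with $|\gamma|>r^{1/3}$. By (\ref{frac}) they contribute at most $C\lambda r^d(Ca)^{r^{1/3}}$, which tends to zero.
\item Other contours with $|\gamma|\le r^{1/3}$. Here $\varphi\le\lambda|\gamma|^2/r\le1$, so $e^\varphi-1\le2\varphi$. The contribution is at most $C\lambda b\sum_{n\ge2d}n^2(Cu)^n\le Ca^d\lambda b$, because $u\le T\le2a$.
\end{itemize}
By Markov's inequality and (\ref{a}), $\Sigma\le\delta\lambda b/2$ with conditional probability at least $9/10$. Now (\ref{Sig}) gives the claim. \hfill$\square$

\section{Formation of trapped droplets}

We now adapt the trap to the age $t$ of the system. Let
\begin{equation}
r=\Big\lceil\Big(\frac{4T\ln t}{\delta\eta}\Big)^{1/(d-1)}\Big\rceil,\qquad t_1=e^{K_1b},\qquad K_1=C_0+2C_1+2d\ln\frac1a+3,\label{r}
\end{equation}
where $C_1=C_1(d)$ is the constant in (\ref{grid}) below. The constant of the theorem is
\begin{equation}
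K=\frac{5(d+3)K_1}{\delta\eta},\qquad\text{so that}\qquad t_1^{\,d+3}\le t^{KT}\ \text{ for large }t.\label{K}
\end{equation}
We choose $T_0$ so that $T\le T_0$ implies
\begin{equation}
T\le\eta,\qquad\delta\lambda\ge8C_1,\qquad KT\le\tfrac12,\qquad\ln(1/u)\ge C_2K,\label{T0}
\end{equation}
with a sufficiently large $C_2(d)$. In $d=2$ we have $K=C/\epsilon$, and by (\ref{u}) all four conditions hold for $T\le c\epsilon$.

Let $s\le t_1$ be the time given by Lemma 1. Let $X$ be the dynamics in $Q$ with \emph{minus} boundary condition, started at time $s$ from the restriction of $S(s)$ and driven by the same noise. By (i), $X(t)\le S(t)$ in $Q$. Let $E^+(Q)$ be the event that $X(t)$ holds a plus droplet.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $F$ be an event determined by the couplings and by the noise after time $s$, with $\P(F^c|\cT)\le1/10$. Then for large $t$}
\begin{equation}
\P\big(E^+(Q)\cap F\big)\ge1/t_1.
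\end{equation}

\noindent\emph{Proof.} We ask for plus spins on a grid of spacing about $Tr$. The cells of this grid are small enough to be in equilibrium at time $s$. The grid has of order $b/T$ sites, but we will see that its cost is only of order $b$.

\emph{Step 1: equilibrium in the cells.} Put $n=\lfloor Tr\rfloor$, so that $\tau(n)\le e^{C_0b}$. Let $\Delta$ be the sum of the total variation distances $\|\rho_s-\rho_s^B\|$ over all boxes $B\subset Q$ with sides at most $n$. There are at most $r^{2d}$ such boxes. Pinsker's inequality and (\ref{loc}) give
\begin{equation}
\E[\Delta|\cT]\le r^{2d}\Big(\frac{d\beta r^de^{C_0b}}{a^{2db}\,t_1}\Big)^{1/2}\le e^{-(C_1+1)b}.\label{Delta}
\end{equation}

\emph{Step 2: few bonds are broken.} Let $N$ be the number of broken bonds with both ends in $Q$. We claim that
\begin{equation}
\E\big[\rho_s(N)+\mu_Q^+(N)\,\big|\,\cT\big]\le CT^dr^d.\label{N}
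\end{equation}
Pack $Q$, without its outermost layer, with cubes $B$ of side $k=\lceil T^{-d-1}\rceil$. For large $r$ we have $k\le n$, and at most $Cr^d/k$ bonds of $Q$ lie inside no such cube. Let $N_B$ count the broken bonds inside $B$. For any boundary condition $\xi$, the Gibbs measure $\mu_B^\xi$ has density at most $e^{C\beta k^{d-1}}$ with respect to $\mu_B^+$. By Jensen's inequality and (\ref{peierls}),
\[
\mu_B^\xi(N_B)\le\ln\mu_B^\xi(e^{N_B})\le C\beta k^{d-1}+\sum_\gamma e^{|\gamma|-2\beta J(\gamma)},
\]
where the sum is over the contours of $B$. The right side does not depend on $\xi$ and is independent of $\cT$. Its mean is at most $Ck^d(\beta/k+u^{2d})\le CT^dk^d$. It bounds both $\mu_Q^+(N_B)$ and $\rho_s^B(N_B)$. Replacing $\rho_s^B$ by $\rho_s$ costs at most $dk^d\Delta$ in total, which has conditional mean $o(1)$. This proves (\ref{N}).

\emph{Step 3: the cost of the grid.} For $h\in\{1,\dots,n\}$, the grid consists of the outermost layer of $Q$ and the sites of $Q$ with some coordinate equal to $h$ modulo $n$. Let $A_h$ be the event that all its spins are $+1$. Cut each of its at most $C/T$ hyperplanes into at most $CT^{d-1}b$ rectangular patches with sides at most $\lceil1/T\rceil$. In all there are at most $Cb$ patches, each with at most $q=\lceil1/T\rceil^{d-1}$ sites.

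Let $\nu$ be $\rho_s$ or $\mu_Q^+$. Both measures have positive correlations, and both satisfy $\nu(S_i=1)\ge1/2$. Let $N_P$ count the broken bonds in a patch $P$. If $\nu(N_P)\le1/4$, the patch is all plus with probability at least $1/2-1/4$. In any case this probability is at least $2^{-q}$. Thus
\[
-\ln\nu(P\text{ is all plus})\le2+3q\,\nu(N_P).
\]
Using positive correlations between the patches and the single sites of the outermost layer, we get
\[
-\ln\nu(A_h)\le Cb+3q\sum_P\nu(N_P).
\]
The average of $\sum_PN_P$ over $h$ is at most $dN/n$, and $q/n\le C/(T^dr)$. By (\ref{N}) and Markov's inequality, with conditional probability at least $9/10$ there is an $h$ such that
\begin{equation}
\rho_s(A_h)\ge e^{-C_1b}\qquad\text{and}\qquad\mu_Q^+(A_h)\ge e^{-C_1b}.\label{grid}
\end{equation}
The constant $C_1$ depends only on $d$. There is no circularity with (\ref{r}), since Step 2 used (\ref{Delta}) only to bound an $o(1)$ term.

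\emph{Step 4: survival.} Call the couplings good if (\ref{barrier}) holds, if (\ref{grid}) holds for some $h$, and if $\Delta\le e^{-(C_1+1/2)b}$. Given $\cT$, they are good with probability at least $3/4$. Fix good couplings and such an $h$. Since $W=1$ on $A_h$, we can define
\[
\pi=\mu_Q^+(\,\cdot\,|A_h)=\mu_Q^-(\,\cdot\,|A_h).
\]
Start from $\rho_s$ and redraw the cells of the grid one after another. This changes the law by at most $\Delta$ in total variation, and does not change the probability of $A_h$. Afterwards the conditional law in $Q$, given $A_h$, is exactly $\pi$. So every function $\psi$ of the spins in $Q$ with $0\le\psi\le1$ satisfies
\begin{equation}
\rho_s(\psi)\ge e^{-C_1b}\,\big[\pi(\psi)-o(1)\big].\label{psi}
\end{equation}

Consider the dynamics in $Q$ with minus boundary condition, started from $\pi$. Its law is at most $1/\mu_Q^-(A_h)$ times that of the stationary process, which makes $r^dt$ updates on average in time $t$. The probability that it visits $\cB$ within time $t$ is therefore at most
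\[
(1+r^dt)\,\frac{\mu_Q^-(\cB)}{\mu_Q^-(A_h)}
=(1+r^dt)\,\frac{\mu_Q^+(W1_{\cB})}{\mu_Q^+(A_h)}
\le(1+r^dt)\,e^{C_1b-\delta\lambda b/2}=o(1).
\]
Here we used $\ln t\le\delta\lambda b/4$ and $C_1\le\delta\lambda/8$.

The process must also start with a droplet. By (iv),
\[
\pi(Y\ge\delta r^d)\le Z:=\frac1{\delta r^d}\sum_{\gamma\cap\partial=\emptyset}|\gamma|^2e^{-2\beta J(\gamma)} .
\]
The variable $Z$ does not depend on $h$, and $\E[Z|\cT]\le Cu^{2d}/\delta\le1/10$ by (\ref{a}).

Finally, let $\psi$ be the probability of $E^+(Q)\cap F$, given the couplings and the spins in $Q$ at time $s$. For good couplings we have shown that $\pi(\psi)\ge1-Z-\P(F^c|J)-o(1)$. Averaging (\ref{psi}) over the good couplings gives
\[
\P\big(E^+(Q)\cap F\big)\ge a^{2db}e^{-C_1b}\Big(\frac34-\frac1{10}-\frac1{10}-o(1)\Big)\ge\frac1{t_1}.
\]
\hfill$\square$

\section{Domain walls and correlations}

Let $F^+(Q)$ be an event as in Lemma 3 that involves only the couplings and noise within distance $r$ of $Q$. Let $E^-(Q')$ and $F^-(Q')$ be the corresponding events for a translate $Q'$, with the two signs exchanged. Suppose that $Q$ and $Q'$ are at distance at least $Ct_1$. By (i), the events for $Q$ and for $Q'$ agree with independent events, up to probability $2r^de^{-t_1}$. Hence
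\begin{equation}
\P\big(E^+(Q)\cap F^+(Q)\cap E^-(Q')\cap F^-(Q')\big)\ge\frac1{2t_1^2}.\label{pair}
\end{equation}
The events $F^\pm$ are needed only for the correlation function. Until then we take them to be certain.

\medskip\noindent\emph{The wall density.} We use two geometric facts about a cube. A minimal set of bonds that separates two of its sites is connected as a set of plaquettes, because the cycles of the cube are generated by unit squares \cite{timar}. A subset $A$ with at most half of the sites has at least $c|A|^{(d-1)/d}$ boundary bonds within the cube \cite{bl}.

Suppose that $E^+(Q)$ occurs, and delete from $Q$ the bonds of one contour $\gamma$ of $X(t)$. The components with at most $r^d/2$ sites have total volume at most $C|\gamma|^{d/(d-1)}$. So all but $CY\le C\delta r^d$ sites lie in the unique larger component for every $\gamma$. No single contour separates two of these sites. By the first fact, neither does the union of all contours. They therefore belong to one connected cluster of equal spins. This cluster is plus, since $X(t)$ has fewer than $\delta r^d$ minus spins. As $S(t)\ge X(t)$, the configuration $S(t)$ also has a connected set of at least $r^d/2$ plus spins in $Q$.

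In the same way, on $E^-(Q')$ it has a connected set of at least $r^d/2$ minus spins in $Q'$. Place $Q$ and $Q'$ in a cube of side $Ct_1$, which fits into the lattice by (\ref{K}). Within this cube the broken bonds separate the two sets. A minimal separating subset is connected by the first fact, and has at least $cb\ge T\ln t$ bonds by the second. Thus some bond of the cube belongs to a contour counted by $w(t)$. By (\ref{pair}) and translation invariance,
\begin{equation}
w(t)\ge c\,t_1^{-d-2}.\label{w}
\end{equation}
In view of (\ref{K}) this proves (\ref{main-w}).

\medskip\noindent\emph{The free energy.} Let $\mathcal N$ be the total size of the contours with $|\gamma|\ge T\ln t$ in the periodic lattice. The variational formula for the entropy gives $D(\rho_t\|\mu)\ge\rho_t(\mathcal N)-\ln\mu(e^{\mathcal N})$. By (\ref{peierls}) and the last condition in (\ref{T0}),
\[
\E\ln\mu(e^{\mathcal N})\le dL^d\sum_{n\ge T\ln t}(Cu)^n\le dL^d\,t^{-2KT}.
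\]
Hence $f(t)\ge dT\,[w(t)-t^{-2KT}]$. Together with (\ref{w}) and (\ref{K}) this completes the proof of (\ref{main-f}). The same estimate shows that the equilibrium value of $w$ is at most $t^{-2KT}$, so (\ref{main-w}) is a non-equilibrium effect.

\medskip\noindent\emph{The correlation function.} Let $d=2$. We enclose $S(t)$ between two local processes, as is usual for monotone dynamics \cite{mart,wouts}. Put $k=\lfloor T\ln t/6C_0\rfloor$, so that $\tau(2k+1)\le\sqrt t$. Run the dynamics in the box $i+[-k,k]^2$ with boundary condition $\pm$, starting at time $s$ from the constant state $\pm$. Let $U_i^\pm$ be its spin at $i$ at time $t$. Then $U_i^-\le S_i(t)\le U_i^+$.

Since $t-s\ge t/2$, each box is in equilibrium up to an error $1/t$. Its magnetization at the center is at least that of the infinite plus phase. For the converse, reveal in the plus phase the minus clusters that reach the exterior of the box. Unless they come within distance one of the center, they leave the center in a smaller region with plus boundary condition, where the magnetization is at least that of the box. The exceptional case requires a contour of size at least $k$ around the center or one of its neighbors. By (iv), we conclude that $|\E U_i^\pm\mp m|\le(Cu)^k+C/t$.

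Let $M$ and $M^\pm$ be the averages of $S_i(t)$ and $U_i^\pm$ over the $\ell\times\ell$ block. The $U_i^\pm$ are independent at distances larger than $2k+2$. By (\ref{T0}) and $\ell\ge t^{KT}$,
\[
\E|M^\pm\mp m|\le Ck/\ell+(Cu)^k+C/t\le Ck\,t^{-KT}.
\]
Since $G(\ell,t)=\E M^2$, it follows that
\begin{equation}
m^2-G(\ell,t)\ge\E\big[(M^+-M)(M-M^-)\big]-Ck\,t^{-KT}.\label{sand}
\end{equation}

Let $F^+(Q)$ be the event that $U_i^-=+1$ for at most $r^2/4$ sites of $Q$. For $i$ farther than $k+1$ from the boundary of $Q$, the variable $U_i^-$ is independent of $\cT$, and equals $+1$ with probability at most $Cu^4+o(1)$. The remaining sites form a fraction $Ck/r\le C\delta\eta$ of $Q$. Markov's inequality gives $\P(F^+(Q)^c|\cT)\le1/10$, so (\ref{pair}) applies.

On $E^+(Q)\cap F^+(Q)$ we have $\sum_{i\in Q}(S_i(t)-U_i^-)\ge r^2$. Likewise, on $E^-(Q')\cap F^-(Q')$ we have $\sum_{i\in Q'}(U_i^+-S_i(t))\ge r^2$. The block contains at least $(\ell/2r)^2$ disjoint translates of $Q$, and at least half of their ordered pairs are far enough apart for (\ref{pair}). Both factors in (\ref{sand}) are averages of nonnegative terms, so
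\[
\E\big[(M^+-M)(M-M^-)\big]\ge\frac{r^4}{\ell^4}\cdot\frac12\Big(\frac{\ell}{2r}\Big)^4\cdot\frac1{2t_1^2}=\frac1{64\,t_1^2}.
\]
By (\ref{K}) we have $t_1^2\le t^{2KT/5}$, and (\ref{main-G}) follows. This completes the proof of the theorem. \hfill$\square$

\section{Conclusion}

We have bounded three measures of the growing length in the quenched random bond ferromagnet: 1) the excess free energy, 2) the density of long domain walls, and 3) in two dimensions, the correlation function. The bounds hold at all late times and do not assume dynamical scaling. If $1/f$ or $1/w$ grows like $t^{1/z}$, then at low temperatures
\begin{equation}
z\ge c\,\epsilon/T\quad(d=2),\qquad z\ge\frac1{K(d,\epsilon)\,T}\quad(d\ge3).
\end{equation}
The first inequality has the dependence on temperature and disorder that was fitted in \cite{rsp}. In every dimension, any amount of bond disorder rules out the $t^{1/2}$ law at low enough temperature. The proof also exhibits logarithmic barriers. Traps of area $b$ are filled by the quench at a spacing exponential in $b$, and their barriers are proportional to $b$, that is, to the logarithm of the spacing.

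We have not determined the true growth law. The bounds (\ref{R}) are compatible both with a power law and with the prediction of Huse and Henley. Our constants are too poor to test the coefficient in $z=2+\epsilon/T$ or to reach the simulated temperatures. The length that we control is set by the density of walls, and it equals the size of a typical domain only if dynamical scaling holds. Finally, the argument relies on monotonicity and on two ordered phases, so it does not cover the spin glass or the solid-on-solid model of \cite{rsp}.

\end{document}
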